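\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Hy}{\mathcal{B}}

\title{Polynomiality of the structure coefficients of double-class algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{State of the art}

Let $K$ be a subgroup of a finite group $G$. The sums of the double classes (double cosets) $KxK$ span a subalgebra of $\mathbb{C}[G]$, and the entries of its multiplication table are its \emph{structure coefficients}. Closed formulas for them are rare. When $(G,K)$ runs through a sequence $(G_n,K_n)$, one can often still describe how they vary with $n$.

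The first result of this kind dates from 1959, when Farahat and Higman \cite{FH59} showed that the coefficients of $Z(\mathbb{C}[\Sy_n])$ are polynomials in $n$. Ivanov and Kerov \cite{IK99} reproved this with an algebra of partial permutations. The pair $(\Sy_{2n},\Hy_n)$, where $\Hy_n$ is the hyperoctahedral group, was treated by Aker, Can and \"Ozden \cite{AC12,CO14}, by Do{\l}\k{e}ga and F\'eray \cite{DF14} and by Tout \cite{Tou14a}. For finite linear and classical groups, see M\'eliot \cite{Mel13} and Kannan and Ryba \cite{KR21}.

The main theorem of Tout's thesis \cite[Section 4.1.2]{Tou14b}, also presented in \cite{Tou15}, gives the structure coefficients for every sequence $(G_n,K_n)$ satisfying a list of axioms. Its proof introduces partial elements and an averaged product on them. It then determines the invariants of a group action, computes their products, and maps them to the double-class algebra by a map that is shown to be multiplicative. We know of no other proof of the general statement.

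The work closest to ours concerns particular families. Neretin \cite[Section 2]{Ner16} uses the Ivanov--Kerov method to write products of $\Sy_n$-conjugacy classes as sums over partial bijections, with integer coefficients independent of $n$. In \cite[Section 2]{Ner25} he treats $(\Sy_{\alpha+n},\Sy_n)$ by inserting an element of $\Sy_n$ between two representatives and counting these elements according to a submatrix. Our proof is a count of the same kind, made in the axiomatic setting. \"Ozden \cite{Ozd19} treats $(\Sy_{kn},\Sy_k\wr\Sy_n)$ by counting orbits of pairs, as Farahat and Higman did.

\section*{Abstract}

We prove Tout's main theorem without any auxiliary algebra. Up to an explicit factor, a structure coefficient is the cardinality of a subset of $K_n$. This subset is a union of double classes of two subgroups of $K_n$, and adding up their sizes gives the formula. The ingredients are classical, and each occurs somewhere in \cite{Tou14b}. Our contribution is to show that they suffice. The whole proof is in Sections~\ref{sec:lemma} and~\ref{sec:proof}.

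The argument gives slightly more than the original. Two of the seven hypotheses are not needed, and the constants in the formula are non-negative integers rather than just rationals. With all seven hypotheses, the same constants work for every $n$ and not only for large $n$.

The theorem as printed in \cite{Tou14b} contains slips and is false if read to the letter. We state it in the form that the proof and the examples of \cite{Tou14b} use, and Section~\ref{sec:printed} accounts for every difference. In Sections~\ref{sec:app} and~\ref{sec:centres} we recover polynomiality for the four algebras to which the thesis applies the theorem. This includes the main theorem of its third chapter.

\section{General framework: definitions and main theorem}

\subsection{Hypotheses and definitions}

Let $G_0\subseteq G_1\subseteq\cdots$ be finite groups, with subgroups $K_n\subseteq G_n$ such that $K_n\subseteq K_{n+1}$. Suppose that a subgroup $K_n^k$ of $K_n$ is given for all $0\le k\le n$.

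For $x\in G_n$, put $\bar x^n=K_nxK_n$, and let $\mathrm{k}(\bar x^n)$ be the least $k$ such that $\bar x^n$ meets $G_k$. Bold type denotes the sum of the elements of a set. For $x_1,x_2,x_3\in G_n$, we write $c_{1,2}^3(n)$ for the coefficient of $\bar{\mathbf{x}}_3^n$ in $\bar{\mathbf{x}}_1^n\,\bar{\mathbf{x}}_2^n$.

\begin{definition}
Let $k_1,k_2\le n$. The \emph{$(k_1,k_2)$-classes} of $K_n$, or \emph{classes} for short, are the sets
\[
D_n(y)=K_n^{k_1}\,y\,K_n^{k_2},\qquad y\in K_n .
\]
For a class $D$, let $m(D)$ be the least $m$ such that $D$ meets $K_m$. The elements of $D^{\min}=D\cap K_{m(D)}$ are called \emph{minimal}. The \emph{level} of $D$ is $\ell(D)=\max(k_1,k_2,m(D))$.
\end{definition}

The hypotheses are numbered as in \cite{Tou14b}. They are understood for all $n$ and all $k,k_1,k_2\le n$.
\begin{enumerate}
\item[H.0] $\bar x^{n+1}\cap G_n=\bar x^n$ for $x\in G_n$.
\item[H.1] $K_n^k\simeq K_{n-k}$.
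\item[H.2] Every element of $K_n^k$ commutes with every element of $G_k$.
\item[H.3] $K_{n+1}^k\cap K_n=K_n^k$.
\item[H.4] $D_{n+1}(y)\cap K_n=D_n(y)$ for $y\in K_n$.
\item[H.5] $m(D)\le k_1+k_2$ for every class $D$.
\item[H.6] $y^{-1}K_n^{k_1}y\cap K_n^{k_2}=K_n^{\ell(D)}$ for every class $D$ and every $y\in D^{\min}$.
\end{enumerate}

\subsection{Main result}

Given $x_1,x_2,x_3\in G_n$, put $k_i=\mathrm{k}(\bar x_i^n)$, $k_*=\max(k_1,k_2,k_3)$ and
\[
P(n)=\frac{|\bar x_1^n|\,|\bar x_2^n|\,|K_{n-k_1}|\,|K_{n-k_2}|}{|K_n|\,|\bar x_3^n|}.
\]
The coefficient $c_{1,2}^3(n)$ depends only on the three double classes, so we are free to choose the representatives $x_i$ in $G_{k_i}$. The next two statements correspond to Theorems 4.2 and 4.3 of \cite{Tou14b}.

\begin{theorem}\label{th:exact}
Assume H.1, H.2, H.5 and H.6. Fix $n$, and choose $x_1\in G_{k_1}$ and $x_2\in G_{k_2}$. Then
\begin{equation}\label{eq:exact}
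c_{1,2}^3(n)=P(n)\sum_{k=k_*}^{\min(k_1+k_2,\,n)}\ \sum_{x\in X_k}
\frac{1}{|K_{n-k}|\;\bigl|D_n(x_1^{-1}xx_2^{-1})^{\min}\bigr|},
\end{equation}
where $X_k$ is the set of $x\in G_k\cap\bar x_3^n$ such that $x_1^{-1}xx_2^{-1}$ is a minimal element of a $(k_1,k_2)$-class of level $k$.
\end{theorem}

\begin{theorem}\label{th:stable}
Assume H.1, H.2, H.3, H.5 and H.6, and let $x_1,x_2,x_3\in G_{n_1}$.
\begin{enumerate}
\item[(i)] For $n$ large the $k_i$ do not depend on $n$, and
\begin{equation}\label{eq:stable}
c_{1,2}^3(n)=P(n)\sum_{k=k_*}^{k_1+k_2}\frac{a(k)}{|K_{n-k}|},
\end{equation}
where the $a(k)$ are non-negative integers independent of $n$.
\item[(ii)] If H.0 and H.4 also hold, this is true for all $n\ge n_1$, the terms with $k>n$ being omitted.
\end{enumerate}
\end{theorem}

\subsection{Comparison with the printed statement}\label{sec:printed}

Our statement departs from the wording of \cite[Section 4.1]{Tou14b} in four places. The proof does not depend on this subsection.

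\medskip\noindent
\emph{(a) Hypothesis H.6.} It is printed as $yK_n^{k_1}y^{-1}\cap K_n^{k_2}=K_n^{m(D)}$. Our form is the one used in the proof of \cite[Proposition 4.9]{Tou14b}, and the level is the integer called $m$ in \cite[Definition 4.5]{Tou14b}.

For $y=1$ and $k_1=k_2=k$, the printed form gives $K_n^k=K_n^0$. With H.1, this forces all the groups $K_n$ and $K_n^k$ to be one group $K$. So the printed form implies ours, and it excludes the symmetric groups.

\medskip\noindent
\emph{(b) The range of summation.} The printed sum does not require the level to equal $k$, so it may count one $x$ for several values of $k$. The worked example in \cite[Section 4.4.3]{Tou14b} counts each $x$ once, at its level.

This is necessary. Take $K_n=G_0=\{1\}$ and $G_n=\{\pm1\}$ for $n\ge1$, with $x_1=x_2=-1$ and $x_3=1$. All the printed hypotheses hold and $c_{1,2}^3(n)=1$, but the printed formula gives $2$ for $n\ge2$.

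\medskip\noindent
\emph{(c) The representatives.} The choice of $x_1\in G_{k_1}$ and $x_2\in G_{k_2}$ is not written in the theorem. It is assumed in \cite[Proposition 4.9]{Tou14b}, from which the theorem is derived, and it loses no generality.

\medskip\noindent
\emph{(d) Hypothesis H.2.} It is printed with $K_k$ in place of $G_k$, but the proof of \cite[Proposition 4.10]{Tou14b} applies it to elements of $G_k$.

The stronger form is needed. Let $K_n=\Sy_n$, with the subgroups $K_n^k$ of Section~\ref{sec:wreath}, and let $u$ be the set of even positive integers. Let $V_n$ be the group generated, under symmetric difference, by $u$ and the subsets of $[n]=\{1,\dots,n\}$. Put $G_n=V_n\rtimes\Sy_n$. The double class of $v\sigma$ is classified by $v\setminus[n]$ and $|v\cap[n]|$, so H.0 holds. The other hypotheses hold too, provided H.2 is read with $K_k$.

For $x_1=x_2=u$ and $x_3=1$, all the $k_i$ are $0$, and
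\[
c_{1,2}^3(n)=|\bar u^n|=n!\binom{n}{\lfloor n/2\rfloor}.
\]
Formula \eqref{eq:stable} would give $a(0)\binom{n}{\lfloor n/2\rfloor}=1$ for all large $n$, which is impossible even for rational $a(0)$.

\medskip
These changes lose no case of the literal hypotheses. By (a), such a case has $K_n=K$ for all $n$, so $c_{1,2}^3(n)$ is constant. There is a single class, and all its elements are minimal. Formula \eqref{eq:exact} then reduces to \eqref{eq:count} below, which needs no commutation hypothesis.

\section{The product of two double classes}\label{sec:lemma}

The following lemma collects the classical facts that we need.

\begin{lemma}\label{lem:count}
Let $K$ be a subgroup of a finite group $G$, and write $\bar x=KxK$. For $x_1,x_2,x_3\in G$, put
\[
E=\{y\in K : x_1yx_2\in\bar x_3\}.
\]
The coefficient of $\bar{\mathbf{x}}_3$ in $\bar{\mathbf{x}}_1\bar{\mathbf{x}}_2$ is
\begin{equation}\label{eq:count}
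\frac{|\bar x_1|\,|\bar x_2|}{|K|\,|\bar x_3|}\;|E| .
\end{equation}
If $A$ and $B$ are subgroups of $K$ centralizing $x_1$ and $x_2$ respectively, then $E$ is a union of sets $AyB$, and $|AyB|=|A|\,|B|/|y^{-1}Ay\cap B|$.
\end{lemma}

\begin{proof}
Let $e$ be the idempotent $\frac1{|K|}\sum_{y\in K}y$. The element $exe$ is supported on $\bar x$ and is invariant under $K$ on both sides, and its coefficients add up to $1$. Hence $exe=\bar{\mathbf{x}}/|\bar x|$. Therefore
\[
\frac{\bar{\mathbf{x}}_1\bar{\mathbf{x}}_2}{|\bar x_1|\,|\bar x_2|}
=e\,x_1\,e\,x_2\,e=\frac1{|K|}\sum_{y\in K}e\,(x_1yx_2)\,e ,
\]
which gives \eqref{eq:count}.

For $a\in A$ and $b\in B$ we have $x_1(ayb)x_2=a(x_1yx_2)b$, so $AEB=E$. Finally, $AyB$ is the orbit of $y$ under the action $(a,b)\cdot z=azb^{-1}$ of $A\times B$, and $(a,b)$ fixes $y$ exactly when $b=y^{-1}ay$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

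\begin{proof}[Proof of Theorem~\ref{th:exact}]
By H.2, Lemma~\ref{lem:count} applies to $(G_n,K_n)$ with $A=K_n^{k_1}$ and $B=K_n^{k_2}$. Call a class \emph{admissible} if it is contained in $E$, and let $a_n(k)$ be the number of admissible classes of level $k$.

Let $D$ be such a class, and let $y\in D^{\min}$. Then $x_1yx_2\in G_k\cap\bar x_3^n$, so $k\ge k_3$. Together with H.5, this gives $k_*\le k\le\min(k_1+k_2,n)$. By H.1 and H.6,
\[
|D|=\frac{|K_{n-k_1}|\,|K_{n-k_2}|}{|K_{n-k}|}.
\]
These sizes add up to $|E|$, so \eqref{eq:count} becomes
\begin{equation}\label{eq:an}
c_{1,2}^3(n)=P(n)\sum_{k=k_*}^{\min(k_1+k_2,\,n)}\frac{a_n(k)}{|K_{n-k}|}.
\end{equation}
This is \eqref{eq:exact}. Indeed, $X_k$ is the disjoint union of the sets $x_1D^{\min}x_2$ over the admissible classes $D$ of level $k$, and each of these sets contributes $1/|K_{n-k}|$ to the inner sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
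(i) The sets $\bar x_i^n$ grow with $n$, so the $k_i$ are non-increasing, and hence constant from some $n_2$ on. Replace $x_i$ by an element of $\bar x_i^{n_2}\cap G_{k_i}$. By \eqref{eq:an}, it remains to show that the $a_n(k)$ are eventually constant.

Put $N=k_1+k_2$. For $n\ge\max(n_2,N)$, consider
\[
R_n=\{(y,z)\in K_N\times K_N : z\in D_n(y),\ x_1yx_2\in\bar x_3^n\}.
\]
This is the disjoint union of the squares $(D\cap K_N)\times(D\cap K_N)$ over the admissible classes $D$. By H.5, the set $D\cap K_N$ is non-empty and determines $\ell(D)$. So $R_n$ determines all the $a_n(k)$. By H.3 we have $R_n\subseteq R_{n+1}$, and an increasing sequence of subsets of a finite set is eventually constant.

(ii) Iterating H.0 gives $\bar x^n\cap G_k=\bar x^k$ for $x\in G_k$ and $k\le n$. So the $k_i$ are constant for $n\ge n_1$, and we may take $x_i\in G_{k_i}$.

Let $k_*\le k\le n$. Iterating H.4 gives $D_n(y)\cap K_k=D_k(y)$ for $y\in K_k$. Thus $D\mapsto D\cap K_k$ is a bijection from the classes of $K_n$ that meet $K_k$ onto the classes of $K_k$. It preserves the level. It also preserves admissibility, because $\bar x_3^n\cap G_k=\bar x_3^k$. Hence $a_n(k)=a_k(k)$.
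\end{proof}

\section{Applications and polynomiality results}\label{sec:app}

\subsection{The hypotheses for the symmetric and hyperoctahedral groups}\label{sec:wreath}

We treat both groups at once. Let $\Gamma$ be a finite group, and let $K_n=\Gamma\wr\Sy_n$ be the group of $n\times n$ monomial matrices with non-zero entries in $\Gamma$. Embed $K_n$ in $K_{n+1}$ by $y\mapsto\diag(y,1)$, and put
\[
K_n^k=\{\diag(I_k,y):y\in K_{n-k}\}.
\]
We get $\Sy_n$ when $|\Gamma|=1$ and $\Hy_n$ when $|\Gamma|=2$. Hypotheses H.1 and H.3 are immediate. For the others we describe the classes by corners of matrices. This description is well known; see \cite[Lemma 2.2 and Theorem 2.3]{Ner25} and the reference to Olshanski there.

\begin{lemma}\label{lem:wreath}
The groups $K_n=\Gamma\wr\Sy_n$ satisfy H.4, H.5 and H.6.
\end{lemma}

\begin{proof}
The \emph{corner} of $y\in K_n$ is its upper left $k_1\times k_2$ block. Let $r$ be the number of non-zero entries of the corner, and put $s=k_1+k_2-r$. Note that $s\ge\max(k_1,k_2)$. One moves within the class $D=D_n(y)$ by permuting and rescaling the rows of index $>k_1$ and the columns of index $>k_2$. These operations preserve the corner.

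There are $k_1-r$ rows that vanish in the corner. Move their non-zero entries, in order, to the columns $k_2+1,\dots,s$, and rescale them to $1$. There are $k_2-r$ columns that vanish in the corner. Move their non-zero entries, in order, to the rows $k_1+1,\dots,s$, and rescale them to $1$. The upper left $s\times s$ block is now monomial, and the complementary block can be turned into the identity.

The resulting matrix lies in $K_s$ and depends only on the corner. So two elements lie in the same class exactly when they have the same corner, which gives H.4. Also $m(D)\le s$, which gives H.5.

Now let $y\in D^{\min}$. Let $J$ consist of $1,\dots,k_2$ and of the indices of the columns that carry the non-zero entries of the first $k_1$ rows of $y$. Then $|J|=s$. Since $y\in K_{\ell(D)}$, we have $J\subseteq[\ell(D)]\subseteq[s]$. Hence $\ell(D)=s$ and $J=[s]$. The group $y^{-1}K_n^{k_1}y\cap K_n^{k_2}$ consists of the matrices whose $(j,j)$ entry is $1$ for all $j\in J$. It is therefore $K_n^{s}$, which gives H.6.
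\end{proof}

Write $(t)_j=t(t-1)\cdots(t-j+1)$.

\begin{corollary}\label{cor:poly}
Let $K_n=\Gamma\wr\Sy_n$, and suppose that $(G_n,K_n)$ satisfies H.0 and H.2. Choose $x_i\in G_{k_i}$, and suppose that there are constants $\zeta_i$ such that
\begin{equation}\label{eq:size}
|\bar x_i^n|=\frac{|K_n|^2}{\zeta_i\,|K_{n-k_i}|}\qquad\text{for all }n\ge k_i .
\end{equation}
Then, for all $n\ge k_*$,
\[
c_{1,2}^3(n)=|K_n|\,\frac{\zeta_3}{\zeta_1\zeta_2}\sum_{k=k_*}^{k_1+k_2}a(k)\,|\Gamma|^{k-k_3}\,(n-k_3)_{k-k_3}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:stable}(ii), in which $P(n)=|K_n|\,|K_{n-k_3}|\,\zeta_3/(\zeta_1\zeta_2)$. For $k\le n$ we have
\[
|K_{n-k_3}|/|K_{n-k}|=|\Gamma|^{k-k_3}(n-k_3)_{k-k_3}.
\]
For $k>n$ the right-hand side is $0$.
\end{proof}

\subsection{The Hecke algebra of the pair $(\Sy_{2n},\Hy_n)$}

Here $\Hy_n$ is the stabilizer in $\Sy_{2n}$ of the matching $M=\{\{1,2\},\dots,\{2n-1,2n\}\}$. The \emph{coset type} of $x\in\Sy_{2n}$ is the partition of $n$ formed by the half-lengths of the cycles of the multigraph $M\cup x(M)$. We use two standard facts \cite[Section VII.2]{Mac95}:
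\begin{itemize}
\item two permutations lie in the same double class if and only if they have the same coset type;
\item the double class of type $\mu$ has $|\Hy_n|^2/z_{2\mu}$ elements, where $z_{2\mu}=\prod_i(2i)^{m_i}m_i!$ and $m_i$ is the multiplicity of $i$ in $\mu$.
\end{itemize}

A partition is \emph{proper} if it has no part equal to $1$. For $\lambda$ proper, let $\mathbf{K}_\lambda(n)$ be the sum of the permutations of coset type $\lambda\cup(1^{n-|\lambda|})$, with $\mathbf{K}_\lambda(n)=0$ if $n<|\lambda|$. The next statement contains \cite[Theorem 3.8]{Tou14b}, which is proved there with an algebra of partial bijections.

\begin{corollary}\label{cor:hecke}
Let $\lambda,\delta,\rho$ be proper partitions. There are non-negative integers $a(k)$ such that, for all $n\ge|\rho|$, the coefficient of $\mathbf{K}_\rho(n)$ in $\mathbf{K}_\lambda(n)\mathbf{K}_\delta(n)$ is
\[
2^nn!\;\frac{z_{2\rho}}{z_{2\lambda}z_{2\delta}}
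\sum_{k=\max(|\lambda|,|\delta|,|\rho|)}^{|\lambda|+|\delta|}a(k)\,2^{k-|\rho|}\,(n-|\rho|)_{k-|\rho|}.
\]
\end{corollary}

\begin{proof}
H.2 holds because permutations with disjoint supports commute. Passing from $\Sy_{2n}$ to $\Sy_{2n+2}$ adds a part $1$ to the coset type. This gives H.0, and shows that $(k_1,k_2,k_3)=(|\lambda|,|\delta|,|\rho|)$. Equation \eqref{eq:size} holds with $(\zeta_1,\zeta_2,\zeta_3)=(z_{2\lambda},z_{2\delta},z_{2\rho})$. So Corollary~\ref{cor:poly} gives the formula for $n\ge k_*$. For $|\rho|\le n<k_*$, both sides vanish.
\end{proof}

\begin{example}
Take $\lambda=\delta=(2)$ and $x_1=x_2=(2\ 3)$. For $n\ge4$ the classes correspond to the $17$ possible $2\times2$ corners. Among the eight corners with $r=2$, four give $\rho=\emptyset$ and four give $\rho=(2)$. The eight corners with $r=1$ give $\rho=(3)$, and the zero corner gives $\rho=(2,2)$. The corresponding values of $z_{2\rho}$ are $1$, $4$, $6$ and $32$. Hence
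\[
\mathbf{K}_{(2)}(n)^2=2^nn!\,\bigl(n(n-1)\,\mathbf{K}_\emptyset(n)+\mathbf{K}_{(2)}(n)+3\,\mathbf{K}_{(3)}(n)+2\,\mathbf{K}_{(2,2)}(n)\bigr),
\]
in agreement with \cite[Section 4.4.3]{Tou14b}.
\end{example}

\section{A framework for the centres of group algebras}\label{sec:centres}

We use the standard passage from conjugacy classes to double classes, as in \cite[Section 4.5]{Tou14b}. Let $(L_n)$ be an increasing sequence of finite groups with $K_n\subseteq L_n$. For $f\in L_n$, let $C_f(n)$ be the orbit of $f$ under conjugation by $K_n$. Let $c_{f,h}^g(n)$ be the coefficient of $\mathbf{C}_g(n)$ in $\mathbf{C}_f(n)\mathbf{C}_h(n)$. When $L_n=K_n$, these are the structure coefficients of $Z(\mathbb{C}[K_n])$.

Embed $K_n$ diagonally in $G_n=L_n\times K_n$. The double class of $(f,1)$ is
\[
\{(v,w):vw^{-1}\in C_f(n)\}.
\]
Its sum is the product of $(\mathbf{C}_f(n),1)$ and of the sum of the diagonal subgroup, and these two factors commute. So the sizes and the structure coefficients of the double classes are $|K_n|$ times those of the orbits.

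For this pair, H.2 says that $K_n^k$ centralizes $L_k$, and H.0 says that $C_f(n+1)\cap L_n=C_f(n)$. Under the hypotheses of Theorem~\ref{th:exact}, equation \eqref{eq:an} becomes
\[
c_{f,h}^g(n)=\frac{|C_f(n)|\,|C_h(n)|\,|K_{n-k_1}|\,|K_{n-k_2}|}{|K_n|\,|C_g(n)|}
\sum_{k=k_*}^{\min(k_1+k_2,\,n)}\frac{a_n(k)}{|K_{n-k}|}.
\]
Here $f\in L_{k_1}$ and $h\in L_{k_2}$, and $a_n(k)$ counts the classes $D_n(y)$ of level $k$ such that $fyhy^{-1}\in C_g(n)$. Theorem~\ref{th:stable} carries over in the same way. For $L_n=K_n$, these are the two theorems of \cite[Section 4.5]{Tou14b}, read as in Section~\ref{sec:printed}.

\begin{corollary}
Let $(L_n,K_n)$ be $(\Sy_n,\Sy_n)$, $(\Hy_n,\Hy_n)$ or $(\Sy_{\{0,1,\dots,n\}},\Sy_n)$. For $n\ge k_*$, the coefficient $c_{f,h}^g(n)$ is a fixed linear combination, with non-negative rational coefficients, of the polynomials $(n-k_3)_j$ with $0\le j\le k_1+k_2-k_3$.
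\end{corollary}

\begin{proof}
H.2 is clear. Call $i\in[n]$ \emph{active} for $f$ if $f$ moves $i$, or, in the case of $\Hy_n$, if $f$ moves $2i$. The number $k$ of active indices is the least integer such that $C_f(n)$ meets $L_k$.

Take $f\in L_k$. An element of $K_n$ that conjugates $f$ into $L_k$ preserves the set $[k]$ of active indices, so it lies in $K_k\times K_n^k$. Hence $C_f(n)\cap L_k=C_f(k)$ for all $n\ge k$. Since every element of $L_n$ with $k$ active indices is $K_n$-conjugate to an element of $L_k$, this gives H.0.

It also follows that the centralizer of $f$ in $K_n$ has order $\zeta\,|K_{n-k}|$, where $\zeta$ is the order of its centralizer in $K_k$. So \eqref{eq:size} holds, and Corollary~\ref{cor:poly} applies.
\end{proof}

The third case is the algebra of \cite[Section 4.4.4]{Tou14b}, with $n$ shifted by one.

\section{Directions for future research}

Hypotheses H.5 and H.6 are used only to bound the levels of the classes and to find their sizes. The groups $GL_n(\mathbb{F}_q)$, with their natural subgroups, do not satisfy H.5 \cite[Section 4.6.1]{Tou14b}, but Lemma~\ref{lem:count} still applies to them.

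\begin{question}
Does Lemma~\ref{lem:count} lead to shorter proofs of the polynomiality theorems of \cite{Mel13} and \cite{KR21}?
\end{question}

\end{document}
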